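\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\HFT}{HFT}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\HFK}{\widehat{HFK}}
\DeclareMathOperator{\mr}{mr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{S^2_4}

\title{A short proof that L-space knots have no essential Conway spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the theorem of Lidman, Moore, and Zibrowius that a knot with an L-space surgery has no essential Conway sphere. Such a sphere would cut the knot Floer homology into four non-zero blocks whose Alexander gradings cannot be arranged along a staircase.
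\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An L-space is a rational homology sphere \(Y\) with \(\dim\widehat{\HF}(Y)=|H_1(Y;\Z)|\), and an L-space knot is a knot in \(S^3\) with a non-trivial surgery to an L-space. The knot Floer homology of such a knot has the shape of a staircase \cite{OS05}. This restricts the surfaces in the knot exterior: L-space knots are fibered \cite{Ghi08,Ni07} and prime \cite{Krc15,HW18}. The surfaces considered here are Conway spheres, that is, spheres which the knot crosses transversely exactly four times. One calls such a sphere \emph{essential} when its part in the knot exterior is incompressible.

This note gives a new proof of the following result.

\begin{main}
If \(K\subset S^3\) has a non-trivial L-space surgery, then no Conway sphere for \(K\) is essential.
\end{main}

The statement was conjectured by Lidman and Moore \cite{LM16}, checked for Montesinos knots by Baker and Moore \cite{BM18}, and proved by Lidman, Moore, and Zibrowius \cite{LMZ22}. For surgeries with finite fundamental group it goes back to Wu \cite{Wu96}.

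The strategy is as follows. A Conway sphere divides \(K\) into two tangles, and Zibrowius's invariant \(\HFT\) assigns to them multicurves \(\Gamma_1\) and \(\Gamma_2\) whose Lagrangian Floer homology computes \(\HFK(K)\). Each \(\Gamma_i\) has a component \(\gamma_i\) which is the invariant of a rational tangle. Writing \(\Gamma_i'\) for the remaining components, we obtain four blocks:
\[
\begin{array}{cc}
\HF(\gamma_1,\gamma_2) & \HF(\gamma_1,\Gamma_2')\\[2pt]
\HF(\Gamma_1',\gamma_2) & \HF(\Gamma_1',\Gamma_2').
\end{array}
\]
If \(K\) is an L-space knot and the sphere is essential, all four are non-zero. The first row and the first column are themselves knot Floer homologies, which forces each to fill an interval of the staircase. The two off-diagonal blocks therefore flank the first block, and the last block lies further out. But the Alexander grading satisfies a parallelogram law, which places the last block \emph{between} the off-diagonal ones.

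Our proof uses the same tangle invariant as \cite{LMZ22}. Like that paper, it relies on Zibrowius's gluing theorem and his classification of the components of \(\HFT\) \cite{Zib20,Zib23}. It also borrows several ideas from \cite{LMZ22}: rational replacements occupy intervals of the staircase, sutured Floer homology detects split tangles, and gradings add around small quadrilaterals. No result of that paper is assumed, and we point to the closest one beside each lemma.

The main simplification is to apply the parallelogram law to the whole last block, including pairs of curves of equal slope. In \cite{LMZ22} it is used only when one multicurve is entirely rational, and the other case requires a separate argument based on bigraded computations with special curves. Here there is one argument, and two crude counts of intersection points replace those computations. We also obtain the intervals directly from the gradings, without showing that the rational replacements are L-space knots. As a result we need neither the conjugation symmetry theorem of \cite{Zib23}, nor rational tangle detection, nor the large surgery formula, nor the classification of alternating knots with small knot Floer homology.

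\subsection*{Outline}
Section~\ref{sec:staircases} proves the interval lemma. Section~\ref{sec:review} states what we use about \(\HFT\), and Section~\ref{sec:split} translates essentiality into a property of curves. Section~\ref{sec:pairings} contains the parallelogram law and the two counts. These are combined in Section~\ref{sec:proof}.

\section{Knot Floer homology and staircases}\label{sec:staircases}

We work over \(\F=\Z/2\). An element of Maslov grading \(M\) and Alexander grading \(A\) is placed at the point \((M,2A-M)\in\Z^2\), so that \(A\) is the average of the two coordinates. Put \(e=(1,1)\), and let \(V\) be the two-dimensional vector space with generators at \(0\) and \(e\). In these coordinates, the theorem of Ozsv\'ath and Szab\'o (\cite[Theorem~1.2]{OS05}, and \cite{OS11} for rational slopes) gives the following. Mirroring negates all positions, so the sign of the surgery is irrelevant.

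\begin{theorem}\label{thm:OS}
If \(K\) is an L-space knot, then \(\HFK(K)\) has a homogeneous basis with positions \(x_1,\dots,x_N\) such that each step \(x_{k+1}-x_k\) equals \((1,d)\) or \((d,1)\) for some odd \(d>0\).
\end{theorem}

We call the ordered set \(\Sigma=\{x_1<\dots<x_N\}\) the \textbf{staircase} of \(K\). The Alexander grading strictly increases along it. An \textbf{interval} is a non-empty set of consecutive points of \(\Sigma\). For \(Z\subset\Sigma\), let \([Z]\) be the tensor product of \(V\) with the span of \(Z\). Its dimension at a point \(y\) is the number of elements of \(Z\cap\{y-e,y\}\). In particular, \([\Sigma]\) has dimension at most two in each Alexander grading. We note three immediate facts.
\begin{enumerate}
\item[(S1)] The difference of two distinct points of \(\Sigma\) has both coordinates of the same sign. If one coordinate is \(\pm1\), the points are neighbors.
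\item[(S2)] If \(y-e\) and \(y+e\) lie in \(\Sigma\), then so does \(y\), and they are its two neighbors. Indeed, \((2,2)\) is not a step, so it is the sum of two steps \(e\).
\item[(S3)] If \(y\notin Z\) and \([Z]\) is non-zero at both \(y\) and \(y+e\), then \(y\pm e\in Z\).
\end{enumerate}

The next lemma takes the place of \cite[Lemmas~2.5 and~2.7]{LMZ22}. The use of \(\partial^2=0\) at a top generator appears there and in \cite{HW18}.

\begin{lemma}\label{lem:interval}
Let \(J\) be any knot in \(S^3\). If a translate of \(V\otimes\HFK(J)\) is a bigraded subspace of \([\Sigma]\), then it is isomorphic to \([I]\) for an interval \(I\subset\Sigma\).
\end{lemma}

\begin{proof}
Translate \(\HFK(J)\) accordingly, let \(m(y)\) be its dimension at \(y\), and let \(I\) be the support of \(m\). By (S3) and (S2), \(I\subset\Sigma\).

Recall that a homogeneous basis of \(\HFK(J)\) freely generates a bigraded complex over \(\F[X,Y]\) whose two specializations \((X,Y)=(1,0)\) and \((0,1)\) each have one-dimensional homology \cite{OS04}; see \cite[Section~2]{DHST21} for this formulation. If \(X^iY^jy\) occurs in \(\partial x\), the position of \(y\) minus that of \(x\) is \((2i-1,1-2j)\). By (S1), either \(i>0=j\) and \(y\) sits at the upper neighbor of \(x\), or \(j>0=i\) and \(y\) sits at the lower neighbor. So the complex is a direct sum, with one summand for each maximal interval contained in \(I\).

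Suppose \(m(y)\geq2\). Then the generators at \(y\) exhaust \([\Sigma]\) at both \(y\) and \(y+e\). Hence \(y\pm e\in\Sigma\) and \(m(y\pm e)=0\). By (S2), the generators at \(y\) form a summand with zero differential, which makes the homology too large. Thus \(m\leq1\).

Now let \(x\) be the top generator of a summand. The only arrows that can involve \(x\) are a power of \(Y\) going down from it and a power of \(X\) coming up to it. If both were present, \(x\) would occur in \(\partial^2x\). So \(x\) survives in the homology of one of the specializations. That homology is one-dimensional, so the summand has odd rank, and it therefore has non-zero homology in both specializations. This holds for every summand, so there is only one.
\end{proof}

\section{Review of the multicurve invariant}\label{sec:review}

All tangles are oriented, lie in a three-ball, and consist of two strands without closed components. We write \(\Sph\) for the boundary sphere minus the four tangle ends.

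\subsection{Rational and special curves}\label{sec:curves}
Identify \(\Sph\) with the quotient of \(\R^2\smallsetminus\Z^2\) by the group generated by the half-turns about lattice points. Fix a slope in \(\mathbb{Q}\cup\{\infty\}\). The lines of this slope through lattice points project to two disjoint \textbf{arcs} \(a\) and \(a'\), each joining two tangle ends. A line of this slope that misses the lattice projects to a simple closed curve separating \(a\) from \(a'\), called a \textbf{rational curve}.

Choose affine coordinates, preserving \(\Z^2\), in which the horizontal axis covers \(a\). The \textbf{special curve} of length \(n\geq1\) \textbf{along} \(a\) is the primitive closed curve covered by the graph
\begin{equation}\label{eq:special}
y=\varepsilon\sin\frac{\pi(x-\frac12)}{2n},\qquad 0<\varepsilon\ll1.
\end{equation}
Its slope is by definition that of \(a\). These are the curves called irrational in the introduction of \cite{Zib23}.

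Unless stated otherwise, curves are in \textbf{linear position}: their lifts are \(C^1\)-close to straight lines. Two lifts of different slopes then cross exactly once, and a lift crosses each lifted arc at most once. So there are no bigons in either situation, and the following intersection numbers are minimal. We keep \(a\) horizontal.
\begin{enumerate}
\item[(L1)] A special curve along \(a\) meets \(a\) twice. It misses \(a'\) and the horizontal rational curve.
\item[(L2)] A curve of slope \(p/q\neq0\) has period \(2(q,p)\) if it is rational and \(4n(q,p)\) if it is special of length \(n\). It crosses \(a\) and \(a'\) alternately, \(2|p|\) or \(4n|p|\) times in total. It meets the horizontal rational curve the same number of times.
\end{enumerate}
We write \(|\Gamma\cap a|\) for the minimal intersection number of a multicurve \(\Gamma\) with \(a\), weighting components by the dimensions of their local systems.

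\subsection{Lagrangian Floer homology and the Alexander grading}\label{sec:HF}
The Floer homology \(\HF(C,D)\) of two curves is computed from their intersection points, once they are transverse and cobound no immersed annulus. It is additive over the components of multicurves. We use two cases of \cite[Theorem~4.45]{Zib20}.
\begin{enumerate}
\item[(F1)] If \(C\) and \(D\) are not homotopic and are in minimal position, the differential vanishes. So only the dimensions of their local systems matter. In particular, curves of different slopes have non-zero Floer homology, generated by their intersection points in linear position.
\item[(F2)] If \(C\) and \(D\) are homotopic and have trivial one-dimensional local systems, take \(C\) with minimal self-intersection and let \(D\) be a push-off crossing it twice along its length. The differential again vanishes. So there are two generators for each double point of \(C\), and two more on the parallel strands.
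\end{enumerate}

Let \(\omega\in H^1(\Sph;\Z)\) take the value \(1\) on small loops around the incoming ends and \(-1\) on those around the outgoing ends. The Alexander grading of \cite[Definitions~4.28 and~5.1]{Zib20} changes along a curve by a cocycle representing \(\pm\omega\). In other words, an Alexander grading on a curve \(C\) is a lift of \(C\) to the infinite cyclic cover determined by \(\omega\). Number the sheets over a point \(x\) consecutively, and let \(h_C(x)\) be the sheet containing the given branch of \(C\). Up to an overall sign convention, an intersection point \(x\) of \(C\) and \(D\) has Alexander grading
\begin{equation}\label{eq:height}
A(x)=h_D(x)-h_C(x).
\end{equation}

\subsection{The properties of \(\HFT\)}
Zibrowius \cite{Zib20} assigns to a tangle \(T\) a finite, relatively bigraded collection \(\HFT(T)\) of immersed curves with local systems on \(\Sph\). It is equivariant under the mapping class group \cite[Theorem~0.2]{Zib23}, so we may choose coordinates freely.

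\begin{theorem}[Zibrowius]\label{thm:HFT}
The invariant \(\HFT\) has the following properties.
\begin{enumerate}
\item Every component is rational or special, and special components have trivial local systems \cite[Theorem~0.5]{Zib23}.
\item Each rational curve, with one-dimensional local system, is the invariant of a rational tangle. A rational component of \(\HFT(T)\) separates the ends of one strand of \(T\) from those of the other \cite[Example~2.25 and Observation~6.1]{Zib20}.
\item If \(T_1\cup T_2\) is a knot and \(\mr\) denotes the mirror image with reversed orientation, there is a relatively bigraded isomorphism \cite[Theorem~5.9]{Zib20}
\[
\HF\bigl(\HFT(\mr T_1),\HFT(T_2)\bigr)\cong V\otimes\HFK(T_1\cup T_2).
\]
\item Let \(E\) be the exterior of \(T\) and \(a\) an arc. Let \(\sigma_a\) consist of three sutures: the rational curve of the same slope as \(a\), and the meridians at the two ends of \(a'\). Then \(|\HFT(T)\cap a|=\dim\SFH(E,\sigma_a)\) \cite[Theorem~6.3]{Zib19}.
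\end{enumerate}
\end{theorem}

The following is a weak form of \cite[Proposition~3.13]{LMZ22}.

\begin{lemma}\label{lem:rational}
For every tangle \(T\), some component of \(\HFT(T)\) is rational.
\end{lemma}

\begin{proof}
Close \(T\) to a knot with a rational tangle. Knot Floer homology has odd dimension, so by Theorem~\ref{thm:HFT}(3) the corresponding pairing has dimension \(2\) modulo \(4\). By (L1) and (L2), each special component contributes a multiple of \(4\).
\end{proof}

\section{Non-split tangles}\label{sec:split}

A tangle \(T\) is \textbf{split} if \(\Sph\) is compressible in its exterior. Thus an essential Conway sphere has a non-split tangle on each side. The first part of the next lemma is the portion of \cite[Theorem~4.1]{LMZ22} that we need. The second is an easy case of the symmetry relations in \cite[Section~6]{Zib19}.

\begin{lemma}\label{lem:arcs}
Let \(T\) be a tangle and let \(a\), \(a'\) be the two arcs of some slope.
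\begin{enumerate}
\item If \(T\) is not split, then \(|\HFT(T)\cap a|\neq0\).
\item If \(a\) joins ends of different strands, then \(|\HFT(T)\cap a|=|\HFT(T)\cap a'|\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A taut balanced sutured manifold has non-zero sutured Floer homology \cite[Theorem~1.4]{Juh08}. By Theorem~\ref{thm:HFT}(4), it suffices to show that \((E,\sigma_a)\) is taut.

The manifold \(E\) is irreducible because both strands reach the boundary. No suture bounds a disk, since \(T\) is not split. Each of \(R_\pm(\sigma_a)\) is either a pair of pants or the disjoint union of a one-holed torus and an annulus, and so has Thurston norm one. Compressing any of these surfaces would produce a disk bounded by a suture, so they are incompressible.

Let \(F\) be a surface homologous to \(R_\pm(\sigma_a)\) relative to the three suture annuli. Cap off any boundary circles that are inessential in the annuli; this does not increase the norm. Now \(F\) has an odd number of boundary circles on each annulus. Some component of \(F\) therefore has an odd number of boundary circles, and hence odd Euler characteristic. It is not a disk, so \(F\) has norm at least one. Thus \(R_\pm(\sigma_a)\) are norm minimizing.

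(2) Sliding the two meridians along the strands carries \(\sigma_a\) to \(\pm\sigma_{a'}\). Reversing all sutures does not change the dimension of \(\SFH\).
\end{proof}

\section{Two pairing lemmas}\label{sec:pairings}

In this section all curves are rational or special, carry an Alexander grading, and have one-dimensional local systems. The first lemma is the parallelogram law. It is \cite[Lemma~3.25]{LMZ22} without the hypothesis that \(C\) and \(D\) have different slopes. The second replaces the computations in \cite[Section~5]{LMZ22}.

\begin{lemma}\label{lem:parallelogram}
Let \(\gamma_1\) and \(\gamma_2\) be rational, and suppose each of the pairs \((\gamma_1,\gamma_2)\), \((C,\gamma_2)\), and \((\gamma_1,D)\) consists of curves of different slopes. Then every Alexander grading occurring in \(\HF(C,D)\) has the form
\[
A_1+A_2-A_0,
\]
where \(A_0\), \(A_1\), and \(A_2\) occur in \(\HF(\gamma_1,\gamma_2)\), \(\HF(C,\gamma_2)\), and \(\HF(\gamma_1,D)\), respectively.
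\end{lemma}

\begin{lemma}\label{lem:special}
Let \(D\) be special along an arc \(a\), and suppose \(|C\cap a|\geq2\). Then \(\HF(C,D)\neq0\). If \(a\) joins an incoming end to an outgoing end, then \(\HF(C,D)\) has dimension at least three in some Alexander grading. The same statements hold for \(\HF(D,C)\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:parallelogram}]
Compute \(\HF(C,D)\) from generic curves in linear position; if they are homotopic, use a small push-off that cobounds no annulus. The given grading is that of some intersection point \(x\). By genericity, the lines through a lift of \(x\) with the slopes of \(\gamma_1\) and \(\gamma_2\) miss the lattice. Use them to represent \(\gamma_1\) and \(\gamma_2\). All four curves now pass through \(x\), and by (F1) this point is a generator for each of the three pairs in the hypothesis. The claim follows from \eqref{eq:height}, since at \(x\) we have
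\[
h_D-h_C=(h_{\gamma_2}-h_C)+(h_D-h_{\gamma_1})-(h_{\gamma_2}-h_{\gamma_1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:special}]
The order of the curves plays no role below. All zeros of \eqref{eq:special} project to the midpoint \(o\) of \(a\). So \(D\) consists of two loops based at \(o\), one on each side of \(a\), each winding \(n\) times around the annulus \(\Sph\smallsetminus(a\cup a')\).

Under the orientation hypothesis, \(\omega\) is dual to \(a\cup a'\). We may then take the sheets of the cyclic cover to be copies of this annulus, and a curve moves up or down by one sheet whenever it crosses \(a\) or \(a'\). In particular, the two loops of \(D\) lie on adjacent sheets \(k\) and \(k-1\).

\emph{Suppose first that the slopes of \(C\) and \(D\) differ.} Then \(\HF(C,D)\neq0\) by (F1). Assume the orientation hypothesis, and choose \(C\) to miss \(o\). By (L2), the arcs \(a\) and \(a'\) cut \(C\) into at least four segments. Each runs across the annulus, and so meets both loops of \(D\). Take a segment on the highest sheet \(\ell\) visited by \(C\). The two segments adjacent to it are distinct and lie on sheet \(\ell-1\). Intersect the first segment with the upper loop of \(D\), and the other two with the lower loop. This gives three generators of grading \(k-\ell\).

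\emph{Suppose now that the slopes agree.} Then \(C\) is also special along \(a\), so both curves pass twice through \(o\). Give \(\R^2\smallsetminus\Z^2\) the complete hyperbolic metric in its conformal class. It is invariant under the Euclidean symmetries of the lattice, and descends to \(\Sph\). The half-turn about any zero of \eqref{eq:special} preserves the graph and reverses its direction. In the universal cover it becomes a hyperbolic half-turn exchanging the ends of the lifted curve, so the geodesic with these ends passes through its center. We can therefore straighten \(C\) and \(D\) to closed geodesics while fixing their passages through \(o\).

If the geodesics are distinct, they are in minimal position, and the four pairs of branches at \(o\) give four generators. If they coincide, (F2) gives two generators from the double point \(o\) and two on the parallel strands. Under the orientation hypothesis, the loops of \(C\) and \(D\) based at \(o\) lift to closed loops. So \(h_C\) agrees on the two branches of \(C\) at \(o\), and likewise for \(h_D\). Since \(h_D-h_C\) is constant along parallel strands, in both cases the four generators have the same Alexander grading.
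\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let \(K=T_1\cup T_2\) be an L-space knot with staircase \(\Sigma\), decomposed along a Conway sphere. Put \(\Gamma_1=\HFT(\mr T_1)\) and \(\Gamma_2=\HFT(T_2)\), and shift the gradings so that
\[
\HF(\Gamma_1,\Gamma_2)=[\Sigma].
\]
Since \(K\) is connected, \(T_1\) and \(T_2\) pair up the four ends differently. By Theorem~\ref{thm:HFT}(2), a rational component of \(\Gamma_1\) never has the slope of a rational component of \(\Gamma_2\). By Theorem~\ref{thm:HFT}(1) and (F1), we may then treat a component with an \(r\)-dimensional local system as \(r\) separate curves.

Using Lemma~\ref{lem:rational}, choose a rational curve \(\gamma_i\) in each \(\Gamma_i\), and let \(\Gamma_i'\) consist of the remaining curves. Call the decomposition \textbf{transverse} if no rational curve in either multicurve has the slope of a curve in the other.

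\begin{proposition}\label{prop:nonzero}
If neither tangle is split, then the decomposition is transverse and \(\HF(\Gamma_1',\Gamma_2')\neq0\).
\end{proposition}

\begin{proposition}\label{prop:zero}
If the decomposition is transverse, then \(\HF(\Gamma_1',\Gamma_2')=0\).
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
By the two propositions, one of the tangles is split. So the Conway sphere is not essential.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
Suppose transversality fails. By symmetry, we may assume that a curve \(D\) in \(\Gamma_2\) has the slope of a rational curve in \(\Gamma_1\). Then \(D\) is special, along an arc \(a\) say. By Theorem~\ref{thm:HFT}(2), \(a\) joins the two ends of a strand of \(T_1\), and so joins an incoming end to an outgoing one.

Lemma~\ref{lem:arcs}(1) provides a curve \(C\) in \(\Gamma_1\) with \(|C\cap a|\neq0\). This number is even. For special \(C\) this follows from (L1) and (L2), and a rational \(C\) does not separate the ends of \(a\), by Theorem~\ref{thm:HFT}(2). So Lemma~\ref{lem:special} gives three generators of \([\Sigma]\) in one Alexander grading, which is impossible. Hence the decomposition is transverse.

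Each \(\Gamma_i'\) is non-empty by Lemma~\ref{lem:arcs}(1), because \(\gamma_i\) misses the arcs of its own slope. Suppose \(\HF(\Gamma_1',\Gamma_2')=0\). By (F1), all curves in \(\Gamma_1'\) and \(\Gamma_2'\) have one and the same slope, and by transversality they are all special. Let \(a\) and \(a'\) be the arcs of this slope.

In at least one of the tangles, say \(T_1\), the arc \(a\) joins ends of different strands. Then \(|\Gamma_1\cap a|=|\Gamma_1\cap a'|\) by Lemma~\ref{lem:arcs}(2). The rational curve \(\gamma_1\) contributes equally to both sides, so by (L1), \(\Gamma_1'\) contains special curves along both \(a\) and \(a'\). One of them lies along the same arc as a curve in \(\Gamma_2'\). These two have non-zero Floer homology by Lemma~\ref{lem:special}, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
We may assume that \(\Gamma_1'\) and \(\Gamma_2'\) are non-empty. Up to a grading shift, each \(\gamma_i\) is the invariant of a rational tangle that pairs the ends as \(T_i\) does. Substituting these rational tangles on one or both sides of the sphere therefore yields knots. By Theorem~\ref{thm:HFT}(3) and Lemma~\ref{lem:interval}, there are intervals \(I_0,I_1,I_2\subset\Sigma\) with
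\[
\HF(\gamma_1,\gamma_2)\cong[I_0],\qquad
\HF(\Gamma_1,\gamma_2)\cong[I_1],\qquad
\HF(\gamma_1,\Gamma_2)\cong[I_2].
\]
The first space is a summand of the other two. Comparing their extreme Alexander gradings shows that \(I_0\subset I_1\cap I_2\). Subtracting graded dimensions gives
\[
\HF(\Gamma_1',\gamma_2)\cong[I_1\smallsetminus I_0],\qquad
\HF(\gamma_1,\Gamma_2')\cong[I_2\smallsetminus I_0],
\]
and both of these are non-zero by transversality.

We claim that \(I_1\cap I_2=I_0\). Suppose \(y\) lies in \(I_1\cap I_2\) but not in \(I_0\). Then \([\{y\}]\) embeds in \(\HF(\gamma_1,\Gamma_2')\), which is a summand of \(\HF(\Gamma_1,\Gamma_2')\cong[\Sigma\smallsetminus I_1]\). By (S3) and (S2), both neighbors of \(y\) lie outside \(I_1\). So \(I_1=\{y\}\), which is absurd because \(I_1\) contains \(I_0\).

It follows that \(I_1\smallsetminus I_0\) and \(I_2\smallsetminus I_0\) lie on opposite sides of \(I_0\), that \(I=I_1\cup I_2\) is an interval, and that
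\[
\HF(\Gamma_1',\Gamma_2')\cong[\Sigma\smallsetminus I].
\]
By transversality, Lemma~\ref{lem:parallelogram} applies to every curve \(C\) in \(\Gamma_1'\) and \(D\) in \(\Gamma_2'\). So each Alexander grading of \([\Sigma\smallsetminus I]\) equals \(A_1+A_2-A_0\), where \(A_0\), \(A_1\), and \(A_2\) occur in \([I_0]\), \([I_1\smallsetminus I_0]\), and \([I_2\smallsetminus I_0]\). Here \(A_0\) lies weakly between \(A_1\) and \(A_2\), and hence so does \(A_1+A_2-A_0\).

Thus all Alexander gradings of \([\Sigma\smallsetminus I]\) lie within the range of those of \([I]\). But a point of \(\Sigma\) below \(I\) would contribute a grading below this range, and a point above \(I\) would contribute one above it. Therefore \(I=\Sigma\), and \(\HF(\Gamma_1',\Gamma_2')=0\).
\end{proof}

\end{document}
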